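\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathsf T}
\newcommand{\uin}[1]{\left|\!\left|\!\left| #1 \right|\!\right|\!\right|}
\numberwithin{equation}{section}

\title[A crossed Jensen inequality]{A crossed Jensen inequality for concave functions and a power-mean refinement of the crossed Heinz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be nonnegative concave functions on $[0,\infty)$. We prove that
\[
\uin{f(A)g(B)+f(B)g(A)}\le 2\uin{(fg)\bigl(\tfrac{A+B}2\bigr)}
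\]
for all positive semidefinite matrices $A,B$ and all unitarily invariant norms. The case $f(x)=x^t$, $g(x)=x^{1-t}$ is Bourin's crossed Heinz conjecture, recently proved by Tian and Xu. Our theorem also sharpens their inequality: the arithmetic mean can be replaced by the smaller power mean of order $\max\{t,1-t\}$. In contrast, we show that for every $t\ne1/2$ and every dimension $n\ge3$, the crossed Heinz inequality extends neither to weak log-majorization nor to any Schatten quasi-norm with $p<1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A,B\in M_n(\C)$ are positive semidefinite and $\uin{\cdot}$ is an arbitrary unitarily invariant norm. For $0<t<1$ put
\[
C_t(A,B)=A^tB^{1-t}+B^tA^{1-t}.
\]

\subsection*{Known results}
Bourin \cite{Bourin} asked whether
\begin{equation}\label{eq:bourin}
\uin{C_t(A,B)}\le\uin{A+B}.
\end{equation}
After partial results by Hayajneh, Kittaneh and others (see \cite{HK} and the references in \cite{TX}), Kittaneh and Ricard \cite{KR} proved \eqref{eq:bourin} for $1/4\le t\le3/4$. Sababheh and Bourin \cite{SB} proved it for $n=2$. Tian and Xu proved it first for the operator norm and, with a sharp remainder term, for the Frobenius norm \cite{TX0}. They then proved it in full generality \cite[Theorem~1.1]{TX}. To our knowledge, for $t\neq1/2$ this is the best previous bound valid for all norms and dimensions. The inequality reverses for $t\notin[0,1]$ \cite{BS}.

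The singular value version of \eqref{eq:bourin} is false \cite{BELV}. Sababheh and Bourin asked whether \eqref{eq:bourin} can be strengthened to a weak log-majorization. Tian and Xu \cite[Section~4]{TX} showed that it can when $n=2$.

\subsection*{New results}
Our main theorem replaces the two complementary powers by two unrelated concave functions. Operator concavity is not assumed.

\begin{theorem}\label{thm:main}
Let $f,g:[0,\infty)\to[0,\infty)$ be concave. For all positive semidefinite $A,B\in M_n(\C)$ and every unitarily invariant norm,
\begin{equation}\label{eq:main}
\uin{f(A)g(B)+f(B)g(A)}\le2\uin{f\Bigl(\frac{A+B}2\Bigr)\,g\Bigl(\frac{A+B}2\Bigr)}.
\end{equation}
\end{theorem}

Equality holds when $A=B$. Concavity is the natural hypothesis, since for $n=1$ and $g=1$ the inequality says that $f$ is midpoint concave. Besides \eqref{eq:bourin}, two special cases were known. The case $g=1$ is the matrix Jensen inequality (cf.\ \cite{AS}). The case $f=g$ follows from it and the inequality $4\uin{AB}\le\uin{(A+B)^2}$ of Bhatia and Kittaneh \cite{BK}.

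Theorem~\ref{thm:main} is stronger than \eqref{eq:bourin} even for powers. For $r>0$ let
\[
M_r(A,B)=\Bigl(\frac{A^r+B^r}2\Bigr)^{1/r}.
\]

\begin{corollary}\label{cor:power}
Let $0<t<1$ and $r=\max\{t,1-t\}$. Then
\begin{equation}\label{eq:power}
\uin{C_t(A,B)}\le2\uin{M_r(A,B)}\le\uin{A+B}.
\end{equation}
If $A\ne B$, the second inequality is strict for every Schatten $p$-norm with $1\le p<\infty$.
\end{corollary}

\begin{corollary}\label{cor:general}
Let $f,g:[0,\infty)\to[0,\infty)$ be concave.
\begin{enumerate}
\item If $f(x)g(x)\le x$ for all $x$, then $\uin{f(A)g(B)+f(B)g(A)}\le\uin{A+B}$.
\item If $fg$ is convex, then $\uin{f(A)g(B)+f(B)g(A)}\le\uin{f(A)g(A)+f(B)g(B)}$.
\end{enumerate}
\end{corollary}

For example, (1) applies to every positive operator monotone function $f$ on $(0,\infty)$ with $g(x)=x/f(x)$, both extended by continuity to $0$.

We also settle the log-majorization question.

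\begin{theorem}\label{thm:counter}
Let $n\ge3$, $0<t<1$, $t\ne1/2$ and $0<p<1$. There are positive definite $A,B\in M_n(\C)$ such that
\[
|\det C_t(A,B)|>\det(A+B)\qquad\text{and}\qquad \Tr|C_t(A,B)|^p>\Tr(A+B)^p .
\]
\end{theorem}

For $t=1/2$ we have $\pm C_{1/2}(A,B)\le A+B$. Hence $C_{1/2}(A,B)=(A+B)^{1/2}Z(A+B)^{1/2}$ for a contraction $Z$, and weak log-majorization follows from Horn's inequality. Together with the two-dimensional result of \cite{TX}, this shows that $|C_t(A,B)|$ is weakly log-majorized by $A+B$ for all pairs in $M_n(\C)$ \emph{if and only if} $n\le2$ or $t=1/2$.

\subsection*{Method}
For Ky Fan norms, the right side of \eqref{eq:main} is bilinear in $(f,g)$. This reduces the theorem to the single pair $f(x)=x$, $g(x)=\min\{x,1\}$, for which exact algebraic identities are available. Reduction to such angle functions is familiar from matrix subadditivity inequalities \cite{BU}. As in \cite{TX}, we compare the quantities $\Tr(X-h)_+$, partly by counting positive eigenvalues. The contraction $2G-1$ below has an analogue in \cite{TX0}. The proof of Theorem~\ref{thm:main} uses only textbook facts, so it also gives a new proof of \eqref{eq:bourin}.

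\section{Reduction to one pair of functions}

We identify scalars with multiples of the identity. Eigenvalues $\lambda_j$ and singular values $\sigma_j$ are listed in decreasing order, and $\|X\|_{(k)}=\sum_{j\le k}\sigma_j(X)$. By Ky Fan's dominance theorem, it suffices to prove norm inequalities for these norms. For Hermitian $X$, let $X_+$ be its positive part and $n_+(X)$ the number of its positive eigenvalues. We use the following standard facts about Hermitian matrices (see \cite{Bhatia} for background).

\begin{itemize}
\item[(F1)] $\Tr X_+=\max_{0\le P\le1}\Tr PX$. Hence $X\mapsto\Tr X_+$ is monotone and subadditive. Also $\Tr(LXL^*)_+\le\Tr LX_+L^*$ for every rectangular $L$, and $\Tr U^*XU\le\Tr X_+$ for every contraction $U$.
\item[(F2)] $\Tr(X-h)_+=\int_h^\infty n_+(X-y)\,dy$. If $X\le LYL^*$, then $n_+(X)\le n_+(Y)$.
\item[(F3)] If $X\le Y$, then $\lambda_j(X)\le\lambda_j(Y)$ for all $j$. Hence $\Tr\omega(X)\le\Tr\omega(Y)$ for every nondecreasing function $\omega$.
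\item[(F4)] (Klein's inequality.) If $J$ is convex and $C^1$, then $\Tr (Y-X)J'(X)\le\Tr J(Y)-\Tr J(X)$.
\end{itemize}

For $c>0$ let $\ell_c(x)=\min\{x,c\}$, and put $\phi(x)=x\,\ell_1(x)$. The main work is the following special case.

\begin{proposition}\label{prop:core}
For all positive semidefinite $A,B$ and $1\le k\le n$,
\[
\|A\,\ell_1(B)+B\,\ell_1(A)\|_{(k)}\le2\,\Bigl\|\phi\Bigl(\frac{A+B}2\Bigr)\Bigr\|_{(k)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:core}]
Let $m_j=\lambda_j((A+B)/2)$. Nonnegative concave functions on $[0,\infty)$ are nondecreasing, so we must prove
\begin{equation}\label{eq:kyfan}
\|f(A)g(B)+f(B)g(A)\|_{(k)}\le2\sum_{j\le k}f(m_j)g(m_j).
\end{equation}
Choose points $0=c_0<c_1<\dots<c_d$ that include all eigenvalues of $A$, $B$ and $(A+B)/2$. Let $s_i$ be the slope of the chord of $f$ over $[c_{i-1},c_i]$, and let $s_{d+1}=0$. At the chosen points,
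\[
f=f(0)+\sum_{i=1}^d(s_i-s_{i+1})\,\ell_{c_i},
\]
and all coefficients are nonnegative. The same applies to $g$. By bilinearity and the triangle inequality, we may therefore assume that each of $f,g$ is either the constant $1$ or some $\ell_c$. We may also interchange $f$ and $g$, since this replaces the matrix in \eqref{eq:kyfan} by its adjoint.

The case $f=g=1$ is trivial. Let $f=\ell_a$ and $H=(f(A)+f(B))/2$. Since $H\le(A+B)/2$ and $H\le a$, we have $\lambda_j(H)\le f(m_j)$. This settles the case $g=1$.

It remains to treat $g=\ell_b$ with $b\le a$. Then $g=\ell_b\circ f$. Proposition~\ref{prop:core}, applied to $f(A)/b$ and $f(B)/b$, gives
\[
\|f(A)g(B)+f(B)g(A)\|_{(k)}\le2\sum_{j\le k}\lambda_j(H)\,\ell_b(\lambda_j(H))\le2\sum_{j\le k}f(m_j)g(m_j).\qedhere
\]
\end{proof}

\section{An exchange lemma}

In the proof of Proposition~\ref{prop:core}, a square $D^2$ is subtracted from one diagonal block and added to another. The next lemma shows that the decrease in the first block pays for the increase in the second.

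\begin{lemma}\label{lem:exchange}
Let $G,D$ be Hermitian matrices with $-G\le D\le G$, and let $\alpha\ge0$.
\begin{enumerate}
\item[(a)] $\Tr(G^2-\alpha G-D^2)_++\Tr(D^2-G^2-\alpha G)_+\le\Tr(G^2-\alpha G)_+$.
\item[(b)] If $G\le1$ and $X$ is Hermitian with $X\ge G-\alpha$, then
\[
\Tr(X-D^2)_++\Tr(D^2-\alpha G)_+\le\Tr X_+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims have the form $\Tr(X-D^2)_++\Tr(D^2-Y)_+\le\Tr X_+$. Let $\Pi$ be the positive spectral projection of $X-D^2$, and let $P=1-\Pi$. Then
\[
\Tr(X-D^2)_+=\Tr\Pi X-\Tr D\Pi D,\qquad
\Tr(D^2-Y)_+\le\Tr D\Pi D+\Tr(DPD-Y)_+ .
\]
Choose an orthonormal basis $(e_i)$ of the range of $P$ consisting of eigenvectors of $PGP$, and let $\mu_i=\langle e_i,Ge_i\rangle$. By (F1), $\Tr\Pi X+\sum_i\langle e_i,Xe_i\rangle_+\le\Tr X_+$. It therefore suffices to prove
\begin{equation}\label{eq:exch}
\Tr(DPD-Y)_+\le\sum_i\langle e_i,Xe_i\rangle_+ .
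\end{equation}
Write $D=G^{1/2}ZG^{1/2}$ with $Z$ a Hermitian contraction. Then $DPD=G^{1/2}KG^{1/2}$, where $K=ZG^{1/2}PG^{1/2}Z$ satisfies
\[
\lambda_j(K)\le\lambda_j(G^{1/2}PG^{1/2})=\lambda_j(PGP).
\]

(a) Here $X=G^2-\alpha G$ and $Y=G^2+\alpha G$. For $y>0$,
\[
DPD-Y-y=G^{1/2}(K-\alpha-2\sqrt y)G^{1/2}-(G-\sqrt y)^2 .
\]
By (F2),
\[
\Tr(DPD-Y)_+\le\int_0^\infty n_+(K-\alpha-2\sqrt y)\,dy
\le\frac14\sum_i(\mu_i-\alpha)_+^2\le\sum_i(\mu_i^2-\alpha\mu_i)_+ .
\]
Since $\mu_i^2\le\langle e_i,G^2e_i\rangle$, this proves \eqref{eq:exch}.

(b) Here $Y=\alpha G$, so $DPD-Y=G^{1/2}(K-\alpha)G^{1/2}$. By (F1) and $G\le1$,
\[
\Tr(DPD-Y)_+\le\Tr(K-\alpha)_+\le\sum_i(\mu_i-\alpha)_+\le\sum_i\langle e_i,Xe_i\rangle_+ .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:core}}

\subsection{Setup}
Write $A=A_0+A_1$ with $A_0=\ell_1(A)$ and $A_1=(A-1)_+$, and similarly $B=B_0+B_1$. Put
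\begin{gather*}
C=\frac{AB_0+BA_0}2,\qquad F=\frac{A+B}2,\qquad G=\frac{A_0+B_0}2,\qquad D=\frac{A_0-B_0}2,\\
R=\frac{A_1+B_1}2=F-G,\qquad \Gamma=1-G .
\end{gather*}
Then $0\le G\le1$, $R\ge0$ and $-G\le D\le G$. We need four relations:
\begin{align}
C&=G^2-D^2+R(2G-1),\label{eq:C}\\
\Gamma R\Gamma&=DRD,\label{eq:swap}\\
D^2&\le G\Gamma,\label{eq:var}\\
D\Gamma D&\le G/4.\label{eq:quarter}
\end{align}
Since $A_1A_0=A_1$, we have $A_1B_0=A_1(2G-A_0)=A_1(2G-1)$. Likewise $B_1A_0=B_1(2G-1)$. Together with $A_0B_0+B_0A_0=2(G^2-D^2)$, this gives \eqref{eq:C}. Next, $A_1\Gamma=A_1(A_0-G)=A_1D$ and $B_1\Gamma=-B_1D$. These identities and their adjoints give \eqref{eq:swap}. Relation \eqref{eq:var} follows from $G^2+D^2=(A_0^2+B_0^2)/2\le G$. Finally, writing $D=G^{1/2}ZG^{1/2}$ as above, we get $D\Gamma D=G^{1/2}Z(G\Gamma)ZG^{1/2}$, and $G\Gamma\le1/4$ gives \eqref{eq:quarter}.

We shall prove that
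\begin{equation}\label{eq:goal}
E_h:=\Tr(|C|-h)_+\le\Tr(\phi(F)-h)_+\qquad\text{for every }h>0 .
\end{equation}
This implies the proposition: use $\|C\|_{(k)}\le kh+E_h$ and let $h\downarrow\lambda_k(\phi(F))$. We treat three ranges of $h$.

\subsection{The range $0<h\le1/9$}
Let $\tau=\sqrt h\le1/3$ and $\chi(x)=(\phi(x)-h)_+$. Let $m$ be the number of singular values of $C$ exceeding $h$; we may assume $m\ge1$. By the singular value decomposition, there are $n\times m$ isometries $U,V$ with
\[
E_h=\re\Tr U^*CV-\tau^2m .
\]

We first estimate the last term of \eqref{eq:C}. By \eqref{eq:var} and \eqref{eq:swap}, $\Tr RG\Gamma\ge\Tr RD^2=\Tr R\Gamma^2$. Since $(2G-1)^2=1-4G\Gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:low1}
\begin{aligned}
\re\Tr U^*R(2G-1)V&\le\tfrac12\Tr U^*RU+\tfrac12\Tr R(2G-1)^2\\
&\le\tfrac\tau2\Tr U^*RU+\Tr R\bigl(1-\tfrac\tau2-2\Gamma^2\bigr).
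\end{aligned}
\end{equation}
In the second step we also used $(1-\tau)\Tr U^*RU\le(1-\tau)\Tr R$. Put $\delta=\Tr U^*GU+\Tr V^*GV$. By (F1),
\begin{equation}\label{eq:low2}
\begin{aligned}
\Tr U^*RU&=\Tr U^*(F-\tau)U+\Tr V^*(G-\tau)V-\delta+2\tau m\\
&\le\Tr(F-\tau)_++\Tr(G-\tau)_+-\delta+2\tau m .
\end{aligned}
\end{equation}
The matrices $S=(U+V)/2$ and $T=(U-V)/2$ are contractions. By (F1) and Lemma~\ref{lem:exchange}(a),
\begin{equation}\label{eq:low3}
\begin{aligned}
\re\Tr U^*(G^2-D^2)V-\tfrac\tau2\delta
&=\Tr S^*(G^2-\tau G-D^2)S+\Tr T^*(D^2-G^2-\tau G)T\\
&\le\Tr(G^2-\tau G)_+=\Tr\chi(G)-\tau\Tr(G-\tau)_+ .
\end{aligned}
\end{equation}
Combining \eqref{eq:C} with \eqref{eq:low1}--\eqref{eq:low3}, we obtain
\[
E_h\le\Tr\chi(G)+\tfrac\tau2\bigl[\Tr(F-\tau)_+-\Tr(G-\tau)_+\bigr]+\Tr R\bigl(1-\tfrac\tau2-2\Gamma^2\bigr).
\]

Define $J$ on $[0,\infty)$ by $J(0)=0$ and
\[
J'(x)=\bigl(1-\tfrac\tau2-2(1-x)_+^2\bigr)_+ .
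\]
Then $J$ is convex and $C^1$. By (F4), the last trace above is at most $\Tr RJ'(G)\le\Tr J(F)-\Tr J(G)$. With $\omega(x)=\frac\tau2(x-\tau)_++J(x)$, we have shown that
\[
E_h\le\Tr(\chi-\omega)(G)+\Tr\omega(F).
\]
Since $G\le F$, (F3) gives \eqref{eq:goal} once we know that $\chi-\omega$ is nondecreasing. We check this on three intervals.
\begin{itemize}
\item On $(0,\tau)$ we have $\chi'=\omega'=0$. Indeed, $2(1-\tau)^2-1+\frac\tau2=2\tau^2-\frac72\tau+1$ decreases on $[0,\frac13]$ and equals $\frac1{18}$ at $\tau=\frac13$.
\item On $(\tau,1)$ we have $\omega'(x)=\max\{\frac\tau2,\,1-2(1-x)^2\}\le2x=\chi'(x)$, because $1-2x+2x^2>0$.
\item On $(1,\infty)$ we have $\omega'=\chi'=1$.
\end{itemize}

\subsection{A Hermitian majorant, and the range $h\ge1$}
For Hermitian $Q\in M_n(\C)$, define a $2n\times2n$ matrix by
\[
\mathcal Y(Q)=LRL^*+(G^2\oplus Q),\qquad L=\begin{pmatrix}G\\ \Gamma\end{pmatrix}.
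\]
Let $\mathcal C$ be the Hermitian matrix on $\C^n\oplus\C^n$ with quadratic form $(\xi,\eta)\mapsto\re\langle\xi+\eta,C(\xi-\eta)\rangle$. It is unitarily equivalent to $\left(\begin{smallmatrix}0&C\\C^*&0\end{smallmatrix}\right)$, so $E_h=\Tr(\mathcal C-h)_+$.

In \eqref{eq:C}, the term $G^2-D^2$ contributes $(G^2-D^2)\oplus(D^2-G^2)$ to $\mathcal C$. For the other term, use
\[
\re\langle a,Rb\rangle\le\Bigl\langle\frac{a+b}2,R\,\frac{a+b}2\Bigr\rangle
\]
with $a=\xi+\eta$ and $b=(2G-1)(\xi-\eta)$. Here $(a+b)/2=G\xi+\Gamma\eta$, so this term contributes at most $LRL^*$. Consequently,
\begin{equation}\label{eq:majorant}
E_h\le\Tr\bigl(\mathcal Y(D^2-G^2)-(D^2\oplus0)-h\bigr)_+ .
\end{equation}

\begin{lemma}\label{lem:upper}
If $Q\le2G-G^2$ and $y\ge1$, then
\[
\Tr(\mathcal Y(Q)-y)_+\le\Tr(F-y)_+-2\Tr D(F-y)_+D .
\]
\end{lemma}

\begin{proof}
We have $L^*L=1-2G\Gamma\le1$, and
\[
L(F-y)L^*-(\mathcal Y(Q)-y)=(y-1)(1-LL^*)+\bigl[1-L\Gamma L^*-(G^2\oplus Q)\bigr].
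\]
Since $1-Q\ge\Gamma^2$, the bracket is at least
\[
\begin{pmatrix}1-G^2-G^2\Gamma&-G\Gamma^2\\-G\Gamma^2&\Gamma^2-\Gamma^3\end{pmatrix}
=\begin{pmatrix}\Gamma&0\\0&0\end{pmatrix}
+\begin{pmatrix}G\Gamma^2&-G\Gamma^2\\-G\Gamma^2&G\Gamma^2\end{pmatrix}\ge0 .
\]
Thus $\mathcal Y(Q)-y\le L(F-y)L^*$. By (F1),
\[
\Tr(\mathcal Y(Q)-y)_+\le\Tr\bigl[(F-y)_+(1-2G\Gamma)\bigr],
\]
and \eqref{eq:var} finishes the proof.
\end{proof}

Let $h\ge1$. By \eqref{eq:var}, $D^2-G^2\le2G-G^2$. Hence \eqref{eq:majorant} and Lemma~\ref{lem:upper} give $E_h\le\Tr(F-h)_+=\Tr(\phi(F)-h)_+$.

\subsection{The range $1/9\le h\le1$}
Put
\[
\alpha=\tfrac14+h,\qquad q(x)=\max\{\alpha x-x^2,-\tfrac14\},\qquad Q_0=q(G).
\]

\emph{Step 1: removing $D^2$.} Let $X=\mathcal Y(Q_0)-h$. Since $G^2\ge G-\frac14$ and $Q_0\ge-\frac14$, we have $X\ge(G\oplus0)-\alpha$. Since $Q_0\ge\alpha G-G^2$, we also have
\[
\mathcal Y(D^2-G^2)-h\le X+\bigl(0\oplus(D^2-\alpha G)\bigr).
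\]
Use \eqref{eq:majorant} and (F1), and then apply Lemma~\ref{lem:exchange}(b) to $G\oplus0$ and $D\oplus0$. This gives
\begin{equation}\label{eq:mid1}
E_h\le\Tr\bigl(X-(D^2\oplus0)\bigr)_++\Tr(D^2-\alpha G)_+\le\Tr(\mathcal Y(Q_0)-h)_+ .
\end{equation}

\emph{Step 2: levels above $1$.} Let $W=(F-1)_+$ and $Q_1=Q_0-2DWD$. As $\alpha\le2$, we have $Q_1\le Q_0\le2G-G^2$. By \eqref{eq:mid1}, (F1), (F2) and Lemma~\ref{lem:upper} with $y=1$,
\begin{equation}\label{eq:mid2}
\begin{aligned}
E_h&\le2\Tr DWD+\Tr(\mathcal Y(Q_1)-1)_++\int_h^1n_+(\mathcal Y(Q_1)-y)\,dy\\
&\le\Tr W+\int_h^1n_+(\mathcal Y(Q_1)-y)\,dy .
\end{aligned}
\end{equation}

\emph{Step 3: levels between $h$ and $1$.} We claim that
\begin{equation}\label{eq:inertia}
n_+(\mathcal Y(Q_1)-v^2)\le n_+(F-v)\qquad\text{for }\sqrt h\le v\le1 .
\end{equation}
Let $\kappa=2/(2-v)\le2$. Since $v/2+1/\kappa=1$, the Cauchy--Schwarz inequality gives $LRL^*\le\frac2vGRG\oplus\kappa\Gamma R\Gamma$. Thus
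\begin{equation}\label{eq:blocks}
\mathcal Y(Q_1)-v^2\le\Bigl(\frac2vGRG+G^2-v^2\Bigr)\oplus\bigl(\kappa\Gamma R\Gamma+Q_1-v^2\bigr).
\end{equation}
Since $R=F-G$, the first block equals
\[
\frac2vG(F-v)G-\frac1v(G-v)^2(2G+v),
\]
which is at most $\frac2vG(F-v)G$. By (F2), the claim follows if the second block is negative semidefinite.

From $F\le1+W$ we get $R\le\Gamma+W$. By \eqref{eq:swap} and \eqref{eq:quarter},
\[
\kappa\Gamma R\Gamma=\kappa DRD\le\tfrac\kappa4G+2DWD .
\]
So the second block of \eqref{eq:blocks} is at most $\frac\kappa4G+q(G)-v^2$, and it remains to check that
\[
\tfrac\kappa4x+q(x)\le v^2\qquad(0\le x\le1).
\]
Recall that $\frac13\le v\le1$ and $h\le v^2$. If $q(x)=-\frac14$, the left side is at most
\[
\frac{\kappa-1}4=\frac v{4(2-v)}\le\frac v4\le v^2 .
\]
If $q(x)=\alpha x-x^2$, we use
\[
\alpha+\frac\kappa4\le\frac14+v^2+\frac1{2(2-v)}\le2v .
\]
The last inequality holds on $[\frac13,1]$ by convexity, since it reads $\frac{119}{180}\le\frac{120}{180}$ at $v=\frac13$ and $\frac74\le2$ at $v=1$. Hence $\frac\kappa4x+q(x)\le2vx-x^2\le v^2$. This proves \eqref{eq:inertia}.

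Substituting \eqref{eq:inertia} into \eqref{eq:mid2}, we obtain
\[
E_h\le\Tr(F-1)_++\int_h^1n_+(F-\sqrt y)\,dy=\Tr(\phi(F)-h)_+ .
\]
This completes the proof of \eqref{eq:goal}, and hence of Proposition~\ref{prop:core} and Theorem~\ref{thm:main}. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The functions $x^{t/r}$ and $x^{(1-t)/r}$ are concave. Applying Theorem~\ref{thm:main} to them and to the matrices $A^r,B^r$ gives the first inequality. Since $1<1/r\le2$, the function $x^{1/r}$ is operator convex. Therefore $2M_r(A,B)\le A+B$, which gives the second inequality.

If $A\ne B$, strict convexity of $X\mapsto\Tr X^{1/r}$ gives $2\Tr M_r(A,B)<\Tr(A+B)$. So at least one of the inequalities $2\lambda_j(M_r(A,B))\le\lambda_j(A+B)$ is strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Part (1) is immediate from \eqref{eq:kyfan}. For (2), let $\varphi=fg$, and let $e_j$ be orthonormal eigenvectors of $(A+B)/2$ with eigenvalues $m_j$. The scalar Jensen inequality gives $2\varphi(m_j)\le\langle e_j,(\varphi(A)+\varphi(B))e_j\rangle$. Sum over $j\le k$, and use \eqref{eq:kyfan} and Ky Fan's maximum principle.
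\end{proof}

\begin{remark}
If the first inequality in \eqref{eq:power} holds for all $A,B$ and all norms with some exponent $r>0$, then
\[
r\ge\max\{\tfrac12,(2t-1)^2\}.
\]
Indeed, the scalars $e^{\pm x}$ give $\cosh((2t-1)x)\le(\cosh rx)^{1/r}$, and letting $x\to0$ yields $r\ge(2t-1)^2$. For rank-one projections with $\Tr AB=(1-2\varepsilon)^2$, the trace norm gives $1-2\varepsilon\le(1-\varepsilon)^{1/r}+\varepsilon^{1/r}$. This fails for small $\varepsilon>0$ if $r<1/2$. Thus the exponent $\max\{t,1-t\}$ is optimal at $t=1/2$ and asymptotically optimal as $t\to0$ or $t\to1$. We do not determine the best exponent for the other values of $t$.
\end{remark}

\section{Proof of Theorem~\ref{thm:counter}}

It suffices to find positive semidefinite $3\times3$ matrices satisfying both inequalities. The strict inequalities persist after adding a small multiple of the identity, and after taking direct sums with an identity matrix. Put $s=1-t$.

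\emph{Step 1: a $2\times2$ pair with a large diagonal entry.} Take unit vectors $u,w\in\mathbb R^2$ with $\langle u,w\rangle=c\in(0,1)$, and set
\[
X=uu^\T+ww^\T,\quad A'=X^{1/t},\quad B'=uu^\T,\quad C'=C_t(A',B'),\quad S'=A'+B'.
\]
With $\gamma=s/t\ne1$, we have
\[
S'-C'=(A'^{\,t}-B'^{\,t})(A'^{\,s}-B'^{\,s})=wz^\T,\qquad z=(X^\gamma-uu^\T)w .
\]
Since $X(u\pm w)=(1\pm c)(u\pm w)$, the coefficient of $u$ in the expansion of $z$ in the basis $u,w$ is
\[
\tfrac12\bigl((1+c)^\gamma-(1-c)^\gamma\bigr)-c=(\gamma-1)c+O(c^3).
\]
Fix $c$ so that this is nonzero. Then $w$ and $z$ are linearly independent, so some real unit vector $v$ satisfies $\langle v,w\rangle\langle z,v\rangle<0$. Choose orthonormal coordinates with $e_2=v$. In these coordinates,
\[
C'_{22}>S'_{22}>0 .
\]

\emph{Step 2: a rank-one modification.} For $\rho>0$ let
\[
\widehat C=C'-\rho e_1e_1^\T,\qquad \widehat S=S'+\rho e_1e_1^\T .
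\]
As $\rho\to\infty$, both matrices have largest singular value $\rho+O(1)$, while
\[
|\det\widehat C|=\rho C'_{22}+O(1),\qquad \det\widehat S=\rho S'_{22}+O(1).
\]
Their smaller singular values therefore tend to $C'_{22}$ and $S'_{22}$, respectively. Since $p<1$, we have $(\rho+O(1))^p-\rho^p\to0$. We can thus fix $\rho$ so large that
\begin{equation}\label{eq:hat}
|\det\widehat C|>\det\widehat S>0,\qquad \Tr|\widehat C|^p>\Tr\widehat S^{\,p}.
\end{equation}

\emph{Step 3: realizing $\widehat C$ and $\widehat S$ as Schur complements.} Let $\beta=\sqrt{2\rho}$ and $N>\beta^2$. Let $\Theta$ be the rotation of $\mathbb R^3$ that fixes $e_2$ and sends $e_3$ to
\[
y=\bigl(\beta N^{-1/2},\,0,\,(1-\beta^2/N)^{1/2}\bigr)^\T .
\]
Define
\[
A=A'\oplus N,\qquad B=\Theta(B'\oplus N)\Theta^\T,\qquad C=C_t(A,B),\qquad S=A+B,
\]
and let $N\to\infty$. For $a>0$,
\[
A^a=(A'^{\,a}\oplus0)+N^ae_3e_3^\T,\qquad B^a=\widetilde B_a+N^ayy^\T,
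\]
where $\widetilde B_a=(B'^{\,a}\oplus0)+O(N^{-1/2})$. In particular, the vectors $\widetilde B_ae_3$ and $(A'^{\,a}\oplus0)y$ are $O(N^{-1/2})$.

Put $\Lambda=\operatorname{diag}(1,1,N^{-1/2})$. Then $N^{1/2}\Lambda e_3=e_3$ and $N^{1/2}\Lambda y\to\zeta:=(\beta,0,1)^\T$. For $0<a<1$, expanding the product gives
\[
\Lambda A^aB^{1-a}\Lambda\longrightarrow(A'^{\,a}B'^{\,1-a}\oplus0)+e_3\zeta^\T,
\]
because the two mixed terms are $O(N^{a-1})$ and $O(N^{-a})$. Since $C=A^tB^s+(A^sB^t)^\T$, we obtain
\[
\Lambda C\Lambda\to\begin{pmatrix}C'&\beta e_1\\ \beta e_1^\T&2\end{pmatrix},\qquad
\Lambda S\Lambda\to\begin{pmatrix}S'+\beta^2e_1e_1^\T&\beta e_1\\ \beta e_1^\T&2\end{pmatrix}.
\]
The Schur complements of the entry $2$ in these limits are $\widehat C$ and $\widehat S$. Hence
\[
\frac{\det C}{2N}\to\det\widehat C,\qquad \frac{\det S}{2N}\to\det\widehat S,
\]
and \eqref{eq:hat} gives $|\det C|>\det S$ for large $N$.

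Moreover, $C^{-1}=\Lambda(\Lambda C\Lambda)^{-1}\Lambda\to\widehat C^{-1}\oplus0$, and similarly $S^{-1}\to\widehat S^{-1}\oplus0$. So the two smallest singular values of $C$ and of $S$ converge to the singular values of $\widehat C$ and of $\widehat S$, respectively. For the largest ones,
\[
\sigma_1(C)\ge C_{33}=N^t(B^s)_{33}+N^s(B^t)_{33}\ge2N-2\beta^2,\qquad
\sigma_1(S)\le\Tr S=2N+\Tr S' .
\]
As $p<1$, it follows that $\liminf\,(\sigma_1(C)^p-\sigma_1(S)^p)\ge0$. By \eqref{eq:hat},
\[
\liminf_{N\to\infty}\bigl(\Tr|C|^p-\Tr S^p\bigr)\ge\Tr|\widehat C|^p-\Tr\widehat S^{\,p}>0 .
\]
Both required inequalities therefore hold for all large $N$. \qed

\end{document}
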